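\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{examp}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\tT}{\mathcal T}
\newcommand{\tG}{\mathcal G}
\newcommand{\CS}{\operatorname{CS}}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\gm}{\gamma}
\newcommand{\lm}{\lambda}

\begin{document}

\title[The Cauchy--Schwarz dichotomy]
{Supertropical quadratic forms: a short proof of the Cauchy--Schwarz dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Izhakian, Knebusch and Rowen proved that a quadratic form $q$ over a
nontrivial tangible supersemifield is quasilinear on the span of two vectors
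$x,y$ when a variant of the Cauchy--Schwarz inequality holds, and is rigid or
$\nu$-rigid at $(x,y)$ when it fails. We deduce their theorem from a single
criterion: $q$ is not quasilinear on $Rx+Ry$ iff the inequality
$q(x)q(y)<_\nu b(x,y)^2$ holds even after some enlargement of one of the
factors $q(x),q(y)$. The proof uses only the rule for adding two scalars. It
needs no square roots and no classification of companions.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section*{Introduction}

Let $V$ be a module over a commutative semiring $R$. A \textbf{quadratic pair}
$(q,b)$ on $V$ consists of a map $q:V\to R$ and a symmetric bilinear form $b$
such that
\[
q(\lm x)=\lm^2q(x),\qquad q(x+y)=q(x)+q(y)+b(x,y)
\]
for all $\lm\in R$ and $x,y\in V$. One calls $q$ a \textbf{quadratic form} and
$b$ a \textbf{companion} of $q$. A form may have many companions. It is
\textbf{rigid at} $(x,y)$ if they all take the same value there, and it is
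\textbf{quasilinear} on a submodule if it is additive on that submodule.

Put $e:=1+1$. The semiring $R$ is \textbf{supertropical} \cite[\S3]{IKR1} if
$e+e=e$, the relation $u\le v\Leftrightarrow u+v=v$ is a total ordering of the
ideal $eR$, and
\begin{equation}\label{eq:add}
s+a=\begin{cases}
s&\text{if } es>ea,\\
es&\text{if } es=ea,\\
a&\text{if } es<ea.
\end{cases}
\end{equation}
In particular $ea=0$ only for $a=0$. Over such a semiring, $q$ is
\textbf{$\nu$-rigid at} $(x,y)$ if $eb(x,y)$ is the same for all companions $b$.

The key theorem of the paper \cite{QF2} of Izhakian, Knebusch and Rowen
classifies pairs of vectors by comparing $b(x,y)^2$ with $q(x)q(y)$. It is
Theorem~1.5 of the arXiv version, whose numbering we follow, and is restated
below as Theorem~\ref{thm:main}. Their proof pulls $q$ back to a free module of
rank two, and then quotes the determination of all companions on that module
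from \cite[Proposition~7.9, Theorems~7.11 and~7.12]{QF1}. That computation
adjoins square roots in order to locate the point where $q(\lm x)$ and $q(y)$
have equal size. It then branches according to whether $eq(x)q(y)$ is a square
and, if not, whether $R$ is dense or discrete. A direct argument for one part
of the theorem, the sufficient conditions for quasilinearity, is given in
\cite[Theorem~1.12]{QF2}. The sequels \cite{IK1,IK2} quote the result, and we
know of no other proof of the full statement.

We compare the mixed term of $q(\lm x+\mu y)$ with the two diagonal terms, and
never ask where the diagonal terms meet. The size $\rho$ of the mixed term,
after scaling $\lm$ to~$1$, is taken as the unknown. This gives one criterion
for all cases, and a single test vector $x+\mu y$ both refutes quasilinearity
and proves the rigidity statements.

Some ingredients are borrowed. Testing companions against the values
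$q(\lm x+\mu y)$ is also the starting point of \cite[\S7]{QF1}. The effect of a
tie between the mixed term and a tangible diagonal term is noted in
\cite[Remark~1.13]{QF2}, and the vectors at which ties occur are studied in
\cite[\S3]{QF2}. Evaluating at one well chosen vector $x+\mu y$ is, of course,
the method of the textbook proof of the Cauchy--Schwarz inequality.

The criterion is proved in \S\ref{sec:1}, and the theorem is read off from it
in \S\ref{sec:2}. No result from the literature is used. In \S\ref{sec:3},
which is not needed for the proof, we recover the values of all companions on a
base of a free binary module, and see that the rigidity statements are sharp.

\begin{notation}
We follow \cite{QF1,QF2}. We write $s<_\nu a$, $s\le_\nu a$, $s\cong_\nu a$ for
$es<ea$, $es\le ea$, $es=ea$, respectively. The elements of $eR$ are
\textbf{ghost}, $\tG:=eR\setminus\{0\}$, and $\tT:=R\setminus eR$ is the set of
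nonzero \textbf{tangible} elements.

$R$ is a \textbf{tangible supersemifield} if $\tG$ is a group, $\tT$ consists
of units, and $e\tT=\tG$. It is \textbf{nontrivial} if $\tG\ne\{e\}$. It is
then \textbf{discrete} if $\tG$ has a smallest element $c_0>e$, and
\textbf{dense} if not. In the discrete case a \textbf{prime element} is an
element $\pi\in\tT$ with $e\pi^{-1}=c_0$.
\end{notation}

\section{A criterion for quasilinearity}\label{sec:1}

In this section we only assume that $R$ is supertropical and that $\tG$ is a
group. Then $R$ has no zero divisors, and a nonzero factor may be inserted or
cancelled on both sides of $<_\nu$ and $\cong_\nu$. We also have the well known
identity (cf.\ \cite[Proposition~0.5]{QF1})
\begin{equation}\label{eq:frob}
(\lm+\mu)^2=\lm^2+\mu^2,
\end{equation}
since both sides equal $\mu^2$ if $\lm<_\nu\mu$, and $e\mu^2$ if
$\lm\cong_\nu\mu$.

\begin{defn}
For $s,a\in R$ we write $s\prec a$ if $s+a\ne s$.
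\end{defn}

By \eqref{eq:add},
\begin{equation}\label{eq:prec}
s\prec a\quad\Longleftrightarrow\quad
s<_\nu a\ \text{ or }\ (s\cong_\nu a\text{ and }s\in\tT).
\end{equation}
Thus the relation $s\prec a$ depends on $a$ only through $ea$, and it implies
that $a\ne0$ and $s+a\cong_\nu a$.

\begin{lemma}\label{lem:sum}
$s+t\prec a$ iff, possibly after interchanging $s$ and $t$, we have $s\prec a$
and $t<_\nu a$.
\end{lemma}

\begin{proof}
Let $s\prec a$ and $t<_\nu a$. If $s<_\nu a$, then $s+t<_\nu a$; otherwise
$s+t=s$. Either way $s+t\prec a$.

Conversely, let $s+t\prec a$. Then $s\prec a$, since $s+a=s$ would give
$s+t+a=s+t$. Likewise $t\prec a$. Finally, $s\cong_\nu t\cong_\nu a$ is
impossible, since $ea\not\prec a$.
\end{proof}

From now on we fix a quadratic pair $(q,b)$ on an arbitrary $R$-module $V$ and
vectors $x,y\in V$, and put
\[
\al_1:=q(x),\qquad \al_2:=q(y),\qquad \al:=b(x,y).
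\]

\begin{defn}\label{def:wit}
A \textbf{witness at} $x$ is an element $\rho\in\tG$ with
\begin{equation}\label{eq:wit}
\al_1\prec\rho\qquad\text{and}\qquad\rho\,\al_2<_\nu\al^2 .
\end{equation}
It is \textbf{strict} if $\al_1<_\nu\rho$. Witnesses at $y$ are defined by
interchanging $\al_1$ and $\al_2$. A \textbf{witness} is a witness at $x$ or
at $y$.
\end{defn}

\begin{thm}\label{thm:crit}
\quad
\begin{enumerate}
\item[a)] $q$ is quasilinear on $Rx+Ry$ iff there is no witness.
\item[b)] If there is a witness, then $q$ is $\nu$-rigid at $(x,y)$.
\item[c)] If there is a strict witness and $R$ is a tangible supersemifield,
then $q$ is rigid at $(x,y)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\rho$ be a witness, say at $x$. Then $\al\ne0$, so we can choose $\mu\ne0$
with $\mu\al\cong_\nu\rho$. In the situation of c) we choose $\mu\in\tT$. Now
\eqref{eq:wit} becomes
\[
\al_1\prec\mu\al\qquad\text{and}\qquad\mu^2\al_2<_\nu\mu\al .
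\]
Put $s:=q(x)+q(\mu y)=\al_1+\mu^2\al_2$. By Lemma~\ref{lem:sum},
$s\prec\mu\al$. Hence, if $\bt$ is the value at $(x,y)$ of any companion of $q$,
\begin{equation}\label{eq:test}
s+\mu\bt\;=\;q(x+\mu y)\;=\;s+\mu\al\;\ne\;s .
\end{equation}
This shows that $q$ is not additive on $Rx+Ry$. It also shows that
$s\prec\mu\bt$, whence $\mu\bt\cong_\nu q(x+\mu y)\cong_\nu\mu\al$, which
proves~b). If $\rho$ is strict, then $s<_\nu\mu\al\cong_\nu\mu\bt$, and
\eqref{eq:test} reads $\mu\bt=\mu\al$. This proves~c), where $\mu$ is a unit.

Conversely, assume that $q$ is not additive on $Rx+Ry$. By \eqref{eq:frob},
the expression $\lm^2\al_1+\mu^2\al_2$ is additive in $(\lm,\mu)$. So for some
$\lm,\mu\in R$ it differs from
\[
q(\lm x+\mu y)=\lm^2\al_1+\mu^2\al_2+\lm\mu\al .
\]
This means that $\lm^2\al_1+\mu^2\al_2\prec\lm\mu\al$. In particular
$\lm,\mu,\al\ne0$, and by Lemma~\ref{lem:sum} and symmetry we may assume that
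\begin{equation}\label{eq:two}
\lm^2\al_1\prec\lm\mu\al\qquad\text{and}\qquad\mu^2\al_2<_\nu\lm\mu\al .
\end{equation}
Take $\rho\in\tG$ with $\lm\rho\cong_\nu\mu\al$. The first relation says that
$\lm^2\al_1+\lm^2\rho\ne\lm^2\al_1$, so $\al_1\prec\rho$. The second,
multiplied by $\rho$, says that $\mu^2\rho\al_2<_\nu\mu^2\al^2$. Thus $\rho$ is
a witness.
\end{proof}

\section{Pairs of vectors over a tangible supersemifield}\label{sec:2}

Parts a) and b) of the next theorem are \cite[Theorem~1.5]{QF2}. Part c) is the
converse used in \cite[Corollary~1.7]{QF2}.

\begin{thm}[Izhakian--Knebusch--Rowen]\label{thm:main}
Let $R$ be a nontrivial tangible supersemifield, $(q,b)$ a quadratic pair on an
$R$-module $V$, and $x,y\in V$.
\begin{enumerate}
\item[a)] Let $R$ be dense. If $b(x,y)^2\le_\nu q(x)q(y)$, then $q$ is
quasilinear on $Rx+Ry$. If not, then $q$ is not quasilinear on $Rx+Ry$ and is
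rigid at $(x,y)$.
\item[b)] Let $R$ be discrete, with prime element $\pi$. Each of the conditions
\begin{gather}
b(x,y)^2<_\nu\pi^{-1}q(x)q(y),\label{eq:less}\\
b(x,y)^2\cong_\nu\pi^{-1}q(x)q(y)\quad\text{and}\quad q(x),q(y)\in eR
\label{eq:equal}
\end{gather}
implies that $q$ is quasilinear on $Rx+Ry$. If neither holds, then $q$ is
$\nu$-rigid at $(x,y)$. If $b(x,y)^2>_\nu\pi^{-1}q(x)q(y)$, then $q$ is rigid
at $(x,y)$.
\item[c)] If in \textup{b)} neither condition holds and $b(x,y)\ne0$, then $q$
is not quasilinear on $Rx+Ry$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem~\ref{thm:crit} we only have to list the witnesses. Assume first that
$\al_1\al_2\ne0$, and let
\[
c:=\CS(x,y)=\frac{e\al^2}{e\al_1\al_2}\in eR
\]
be the CS-ratio of \cite{QF2}. Every $\rho\in\tG$ has the form $\gm\al_1$ with
$\gm\in\tG$. By \eqref{eq:prec}, it is
\begin{itemize}
\item a strict witness at $x$ iff $e<\gm<c$;
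\item a non-strict witness at $x$ iff $e=\gm<c$ and $\al_1\in\tT$.
\end{itemize}
The same holds at $y$ with $\al_2$ in place of $\al_1$. So there is no witness
if $c\le e$, and there is a strict witness if some element of $\tG$ lies
strictly between $e$ and $c$. The only other possibility is that $R$ is
discrete and $c=e\pi^{-1}$. Then there is a witness iff $\al_1\in\tT$ or
$\al_2\in\tT$. This gives a), b) and c).

Assume now that $\al_1\al_2=0$, say $\al_2=0$. All assertions follow once we
know that $q$ is rigid at $(x,y)$, and is quasilinear on $Rx+Ry$ iff $\al=0$.
If $\al\ne0$, then any $\rho\in\tG$ with $\rho>_\nu\al_1$ is a strict witness,
and such a $\rho$ exists since $\tG\ne\{e\}$. If $\al=0$, there is no witness,
so $q$ is quasilinear on $Rx+Ry$. By the case just treated, no companion can
then be nonzero at $(x,y)$, so $q$ is again rigid there.
\end{proof}

\begin{remark}
The hypothesis $b(x,y)\ne0$ in c) is needed. If $q(x)\in\tT$ and
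$q(y)=b(x,y)=0$, then neither \eqref{eq:less} nor \eqref{eq:equal} holds,
although $q$ is quasilinear on $Rx+Ry$. Accordingly, the definition of an
\emph{excessive} pair \cite[Definition~1.6]{QF2} should be read as including
$b(x,y)\ne0$. The excessive pairs are then exactly those which have a witness.
\end{remark}

\begin{remark}
For $\rho\in\tG$, the relation $s\prec\rho$ means that $s<\rho$ in the minimal
ordering of \cite[\S5]{QF2}. So a witness is an enlargement of $q(x)$ or $q(y)$
which keeps the product $\nu$-smaller than $b(x,y)^2$. This explains the
exceptional condition \eqref{eq:equal}. A tangible element can be enlarged to
its own ghost, with no change of $\nu$-value, whereas enlarging a nonzero ghost
costs at least a factor $\pi^{-1}$.
\end{remark}

Tangible scalars $\mu$ were used only in Theorem~\ref{thm:crit}.c. Hence the
same proof gives the following, which shows that the sufficient conditions of
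\cite[Theorem~1.12]{QF2} are also necessary.

\begin{cor}\label{cor:gen}
Theorem~\ref{thm:main} holds over every supertropical semiring for which $\tG$
is a nontrivial group, with $c_0$ in place of $\pi^{-1}$ and ``$\nu$-rigid'' in
place of ``rigid''. \qed
\end{cor}

\section{The companions of a binary form}\label{sec:3}

Assume now that $V$ is free with base $x,y$. For $\bt\in R$ put
\[
q_\bt(\lm x+\mu y):=\lm^2\al_1+\mu^2\al_2+\lm\mu\bt ,
\]
so that $q=q_\al$. By \eqref{eq:frob}, $q_\bt$ is a quadratic form with the
companion
\[
(\lm x+\mu y,\ \lm'x+\mu'y)\longmapsto(\lm\mu'+\lm'\mu)\bt .
\]
Hence the set of values taken at $(x,y)$ by the companions of $q$ is
$C:=\{\bt\in R\mid q_\bt=q\}$. This is the set computed in \cite[\S7]{QF1}.

\begin{prop}
Let $R$ be a tangible supersemifield.
\begin{enumerate}
\item[i)] If there is no witness, then $C$ consists of all $\bt$ for which
there is still no witness when $\al$ is replaced by $\bt$.
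\item[ii)] If there is a strict witness, then $C=\{\al\}$.
\item[iii)] In the remaining case $C=\{\bt\in R\mid\bt\cong_\nu\al\}$, and $q$
is not rigid at $(x,y)$.
\end{enumerate}
\end{prop}

\begin{proof}
The form $q_\bt$ is quasilinear iff $q_\bt=q_0$. So i) follows from
Theorem~\ref{thm:crit}.a, while ii) is Theorem~\ref{thm:crit}.c.

In iii), Theorem~\ref{thm:crit}.b gives the inclusion $\subset$. For the other
inclusion, note that $\lm\mu\al\le_\nu\lm^2\al_1+\mu^2\al_2$ for all $\lm,\mu$,
since otherwise the witness obtained from \eqref{eq:two} would be strict. By
\eqref{eq:add} this implies $q_\bt=q_\al$ whenever $\bt\cong_\nu\al$. As
$\al\ne0$, the set $C$ meets both $\tT$ and $\tG$.
\end{proof}

Thus $\nu$-rigidity cannot be improved to rigidity in
Theorem~\ref{thm:main}.b. Nor can it be improved in Corollary~\ref{cor:gen},
even when there is a strict witness.

\begin{examp}
Let $R$ be the subsemiring $\{0,1\}\cup\tG$ of a nontrivial tangible
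supersemifield, and let $\al_1=e$, $\al_2=0$, $\al=1$. Every $\rho>e$ in $\tG$
is a strict witness. We have $\lm\mu=e\lm\mu$ unless $\lm=\mu=1$, and
$q_1(x+y)=e=q_e(x+y)$. Hence $q_1=q_e$, and $q$ is not rigid at $(x,y)$.
\end{examp}

\begin{thebibliography}{9}

\bibitem{IK1}
Z.~Izhakian and M.~Knebusch.
\newblock Quasilinear convexity and quasilinear stars in the ray space of a
supertropical quadratic form.
\newblock arXiv:1807.02768, 2018.

\bibitem{IK2}
Z.~Izhakian and M.~Knebusch.
\newblock Cauchy-Schwarz functions and convex partitions in the ray space of a
supertropical quadratic form.
\newblock arXiv:1909.13502, 2019.

\bibitem{IKR1}
Z.~Izhakian, M.~Knebusch, and L.~Rowen.
\newblock Supertropical semirings and supervaluations.
\newblock \emph{J. Pure Appl. Algebra}, 215(10):2431--2463, 2011.

\bibitem{QF1}
Z.~Izhakian, M.~Knebusch, and L.~Rowen.
\newblock Supertropical quadratic forms I.
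\newblock \emph{J. Pure Appl. Algebra}, 220(1):61--93, 2016. arXiv:1309.5729.

\bibitem{QF2}
Z.~Izhakian, M.~Knebusch, and L.~Rowen.
\newblock Supertropical quadratic forms II.
\newblock arXiv:1506.03404, 2015. Journal version: Supertropical quadratic
forms II: Tropical trigonometry and applications.
\emph{Internat. J. Algebra Comput.}, 28(8):1633--1676, 2018.

\end{thebibliography}

\end{document}
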